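\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\M}{\bs{M}}
\newcommand{\X}{\bs{X}}
\newcommand{\Z}{\bs{Z}}
\newcommand{\Mhat}{\widehat{\M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title{1-Bit Matrix Completion Without Random Matrix Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Davenport, Plan, van den Berg, and Wootters that a matrix with small nuclear norm and bounded entries can be estimated from noisy 1-bit samples by constrained maximum likelihood. The original proof rests on sharp moment bounds for the operator norm of a sparse random matrix. We replace these with a union bound over integer row and column weights and sign vectors. The argument is self-contained, allows the same link functions as the original, and also covers the companion theorem on estimating the distribution of the observations when the entries are unbounded. Both conclusions come out somewhat stronger. For a $d_1\times d_2$ matrix, the logarithmic term in the error disappears, and the failure probability falls from $C/(d_1+d_2)$ to $e^{-(d_1+d_2)}$.
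\end{abstract}

\section{Introduction}

In \emph{1-bit matrix completion}, each entry of an unknown $d_1\times d_2$ matrix $\M$ sets the bias of a coin, and we see one toss from each of about $n$ randomly chosen coins. Davenport, Plan, van den Berg, and Wootters~\cite{DPBW} proved that if $\M$ has bounded entries and is approximately of rank $r$, then a constrained maximum likelihood estimate has mean squared error at most of order
\begin{equation}\label{eq:old}
\sqrt{\frac{r(d_1+d_2)}{n}}\,\sqrt{1+\frac{(d_1+d_2)\log(d_1d_2)}{n}}.
\end{equation}
How much machinery does this result need? We show that it needs no random matrix theory, and that a more elementary proof also removes the second factor in~\eqref{eq:old}. Two lines of earlier work are relevant.

\subsection{The nuclear norm and random matrices}

The proof in~\cite{DPBW} uses symmetrization, contraction, and duality to reduce the problem to the operator norm of a matrix with random signs on the sampled positions. It then invokes Seginer's theorem~\cite{Seginer} and estimates high moments of the largest number of samples in a row or column. The inequalities of Bandeira and van Handel~\cite{BvH} can take the place of Seginer's theorem. In either case the hard step lies in the cited result, which is proved by the trace method. The more accessible matrix Bernstein inequality loses a factor of $\sqrt{\log(d_1+d_2)}$ in the leading term~\cite{FS}, and so does not give~\eqref{eq:old}. Later work obtains faster rates for penalized estimators when the rank is exactly small~\cite{KLMS,ACL,AK,LW}, and it also relies on operator norm estimates.

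\subsection{The max norm and Grothendieck's inequality}

Matters are easier for the max norm. Srebro and Shraibman~\cite{SS} observed that, by Grothendieck's inequality, its unit ball lies in a constant multiple of the convex hull of the rank-one sign matrices. There are few enough of these for a union bound. Cai and Zhou~\cite{CZ} used this to analyze 1-bit matrix completion under a max-norm constraint. These arguments are the closest to ours, but they concern a smaller set of matrices and a different estimator. Foygel, Srebro, and Salakhutdinov~\cite{FSS} applied a weighted form of Grothendieck's inequality to norms lying between the max norm and the nuclear norm; their bound retains a logarithmic factor at the nuclear-norm end. Gu\'edon and Vershynin~\cite{GV} used Grothendieck's inequality as a substitute for spectral estimates in sparse networks.

\subsection{Challenges}

A matrix of small nuclear norm has entries $\langle \bs u_i,\bs v_j\rangle$, where the vectors are short only \emph{on average}. This puts two obstacles in the way of the max-norm argument. First, the lengths of the vectors are unknown. We round their squares up to integers, which leaves only $4^{d_1+d_2}$ possibilities, and include these in the union bound.

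Second, where a long $\bs u_i$ meets a long $\bs v_j$, the entry can be too large for a useful exponential moment bound. Here it helps that the observations are single bits. No candidate matrix can assign probability greater than one to an observed bit, so its likelihood ratio against the truth is dominated by a fixed random variable of mean $2$. Large entries can therefore be handled with no knowledge of their values.

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$ and $d=d_1+d_2$. The nuclear norm, the Frobenius norm, and the largest absolute entry of $\X$ are $\|\X\|_*$, $\|\X\|_F$, and $\|\X\|_\infty$. Scalar functions act on matrices entrywise. For $s,t\in[0,1]$ the squared Hellinger distance is
\[
d_H^2(s,t)=(\sqrt s-\sqrt t)^2+(\sqrt{1-s}-\sqrt{1-t})^2,
\]
and for two matrices $d_H^2$ is the average of this quantity over the $d_1d_2$ positions.

\subsection{Organization of the paper}

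Section~\ref{sec:problem} recalls the model, Section~\ref{sec:main} states the theorems, and Section~\ref{sec:disc} comments on the method. The appendix contains complete proofs.

\section{The 1-bit matrix completion problem}\label{sec:problem}

\subsection{Observation model}

We work in the setting of~\cite{DPBW}. Fix $\M\in\R^{d_1\times d_2}$, a differentiable function $f:\R\to[0,1]$, and $0<n\le d_1d_2$. Each position belongs to the sample $\Omega$ independently with probability $p=n/(d_1d_2)$. Independently of $\Omega$ and of each other, let
\begin{equation}\label{eq:model}
Y_{i,j}=\begin{cases}+1&\text{with probability } f(M_{i,j}),\\ -1&\text{with probability } 1-f(M_{i,j}).\end{cases}
\end{equation}
The data are the values $Y_{i,j}$ with $(i,j)\in\Omega$. The link $f$ enters the bounds through
\[
L_\gamma=\sup_{|x|\le\gamma}\frac{|f'(x)|}{f(x)(1-f(x))}
\qquad\text{and}\qquad
\beta_\gamma=\sup_{|x|\le\gamma}\frac{f(x)(1-f(x))}{f'(x)^2},
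\]
where $\gamma=\infty$ means a supremum over $\R$. Whenever one of these appears in a bound, it is assumed to be well defined and finite. In particular, $0<f<1$ on the interval in question.

\subsection{Approximately low-rank matrices}

The structural assumption is $\|\M\|_*\le\alpha\sqrt{rd_1d_2}$, with parameters $\alpha,r>0$. Every matrix of rank at most $r$ with entries in $[-\alpha,\alpha]$ satisfies it, but the rank itself plays no role below.

\section{Main results}\label{sec:main}

\subsection{Constrained maximum likelihood}

The log-likelihood of a matrix $\X$ is
\[
\cL(\X)=\sum_{(i,j)\in\Omega:\,Y_{i,j}=1}\log f(X_{i,j})+\sum_{(i,j)\in\Omega:\,Y_{i,j}=-1}\log\bigl(1-f(X_{i,j})\bigr).
\]
The two estimators of~\cite{DPBW} are the cases $\gamma=\alpha$ and $\gamma=\infty$ of
\begin{equation}\label{eq:mle}
\Mhat\in\argmax_{\X}\ \cL(\X)\quad\text{subject to}\quad\|\X\|_*\le\alpha\sqrt{rd_1d_2}\quad\text{and}\quad\|\X\|_\infty\le\gamma.
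\end{equation}
This is a convex program for the logistic and probit links. We do not assume that it is convex.

\subsection{Recovery of the matrix}

\begin{theorem}\label{thm:matrix}
Let $\|\M\|_*\le\alpha\sqrt{rd_1d_2}$ and $\|\M\|_\infty\le\alpha$, and let $\Mhat$ solve~\eqref{eq:mle} with $\gamma=\alpha$. With probability at least $1-e^{-(d_1+d_2)}$,
\[
\frac{1}{d_1d_2}\|\Mhat-\M\|_F^2\le200\,\alpha L_\alpha\beta_\alpha\sqrt{\frac{r(d_1+d_2)}{n}}.
\]
\end{theorem}

\begin{remark}[Comparison with the original statement]
Under the same hypotheses, Theorem~1 of~\cite{DPBW} bounds the error by $C_2\alpha L_\alpha\beta_\alpha$ times~\eqref{eq:old}, with probability at least $1-C_1/(d_1+d_2)$. Theorem~\ref{thm:matrix} implies this for all values of the parameters, with $C_1=1$ and $C_2=200$.
\end{remark}

\subsection{Recovery of the distribution}

The next statement places no bound on the entries. It implies Theorem~2 of~\cite{DPBW} in the same way.

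\begin{theorem}\label{thm:dist}
Let $\|\M\|_*\le\alpha\sqrt{rd_1d_2}$, and let $\Mhat$ solve~\eqref{eq:mle} with $\gamma=\infty$. With probability at least $1-e^{-(d_1+d_2)}$,
\[
d_H^2(f(\Mhat),f(\M))\le40\,\alpha L_\infty\sqrt{\frac{r(d_1+d_2)}{n}}.
\]
\end{theorem}

\subsection{Room for improvement?}

For fixed $\alpha$ and $f$, Theorems~3 and~5 of~\cite{DPBW} show that no estimator improves on the rate $\sqrt{rd/n}$, under the conditions stated there. We neither use nor reprove those lower bounds. The gain over~\eqref{eq:old} is in the sparse range $n\ll d\log d$. To make~\eqref{eq:old} small one needs $n$ to be at least of order $d\sqrt{r\log d}$. By Theorem~\ref{thm:matrix}, $O(rd)$ samples give any fixed accuracy even when $r$ is bounded.

\section{Discussion}\label{sec:disc}

The operator norm is sensitive to a few heavily sampled rows and columns. If $d_1=d_2$ and $n$ is proportional to $d$, some row typically contains on the order of $\log d/\log\log d$ samples, so the operator norm of the randomly signed sample grows with $d$. A sharper estimate of that norm could therefore not remove the second factor in~\eqref{eq:old}. The likelihood is less sensitive, because the gain available from any one bit is limited. Using this fact is what simplifies the proof. We have not determined whether the same counting argument gives the faster rates known for matrices of exactly low rank.

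\appendix
\section{Proofs of the main results}

We first bound the Hellinger error for every $\gamma$, which gives Theorem~\ref{thm:dist}. A scalar inequality then gives Theorem~\ref{thm:matrix}. Citations in this appendix serve only to give credit.

\subsection{Proof of Theorem~\ref{thm:dist}}

Theorem~\ref{thm:dist} is the case $\gamma=\infty$ of the following result, which strengthens Theorem~6 of~\cite{DPBW}.

\begin{theorem}\label{thm:general}
Let $0<\gamma\le\infty$, let $\M$ satisfy the constraints in~\eqref{eq:mle}, and let $\Mhat$ solve~\eqref{eq:mle}. With probability at least $1-e^{-d}$,
\[
d_H^2(f(\Mhat),f(\M))\le40\,\alpha L_\gamma\sqrt{rd/n}.
\]
\end{theorem}

The proof uses two sets. The first is the polytope
\[
\cP=\conv\bigl\{\bs x\bs y^{\top}:\ \bs x\in\{\pm1\}^{d_1},\ \bs y\in\{\pm1\}^{d_2}\bigr\},
\]
which has at most $2^d$ vertices. The second is the set $\cA$ of sequences $(a,b)=(a_1,\dots,a_{d_1},b_1,\dots,b_{d_2})$ of positive integers with $\sum_ia_i\le2d_1$ and $\sum_jb_j\le2d_2$. Such a sequence is determined by its set of partial sums, a subset of $[2d]$, so $|\cA|\le4^d$.

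\begin{lemma}\label{lem:round}
If $\tau>0$ and $\|\X\|_*\le\tau\sqrt{d_1d_2}$, then there are $(a,b)\in\cA$ and $\Z\in\cP$ with
\[
X_{i,j}=\tau\sqrt{a_ib_j}\,\sin\bigl(\tfrac\pi2Z_{i,j}\bigr)\qquad\text{for all } i,j.
\]
\end{lemma}

From now on a single letter $k=(i,j)$ denotes a position.

\begin{lemma}\label{lem:contract}
Let $(\psi_k,c_k)$, for $k$ in some set of positions, be independent random pairs, each taking finitely many values. Suppose that $\psi_k:[-1,1]\to\R$ is $c_k$-Lipschitz and $\psi_k(0)=0$. Then
\[
\E\max_{\Z\in\cP}\,\exp\sum_k\bigl(\psi_k(Z_k)-\E\psi_k(Z_k)\bigr)\le2^d\prod_k\E\cosh(2c_k).
\]
\end{lemma}

We deduce the theorem first and prove the two lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $L=L_\gamma$, $\kappa=\alpha\sqrt r$, $\bs\Delta=\Mhat-\M$, and $H=d_H^2(f(\Mhat),f(\M))$. Then $\|\bs\Delta\|_F\le\|\bs\Delta\|_*\le2\kappa\sqrt{d_1d_2}$. The scalar bound in Lemma~\ref{lem:scalar} below gives $H\le(L\kappa)^2/4$, which settles the case $L\kappa\le\sqrt{d/n}$. In the remaining case,
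\[
\lambda:=\frac{\sqrt{d/n}}{2\pi L\kappa}\le1.
\]

\emph{Step 1: two bounds for one entry.}
Let $f_{+1}=f$ and $f_{-1}=1-f$ on $[-\gamma,\gamma]$. If $\gamma<\infty$, extend both to $\R$ by their values at the nearest endpoint. Then $\log f_{+1}$ and $\log f_{-1}$ are $L$-Lipschitz on $\R$. Let $\delta_k$ be the indicator of $k\in\Omega$, and define
\[
\ell_k(t)=\delta_k\log\frac{f_{Y_k}(M_k+t)}{f_{Y_k}(M_k)},
\qquad
h_k(t)=\sum_{y=\pm1}\Bigl(\sqrt{f_y(M_k+t)}-\sqrt{f_y(M_k)}\Bigr)^2.
\]
Since $\sum_k\ell_k(\Delta_k)=\cL(\Mhat)-\cL(\M)\ge0$ and $p\sum_kh_k(\Delta_k)=nH$,
\begin{equation}\label{eq:basic}
nH\le\sum_k\bigl(\ell_k(\Delta_k)+p\,h_k(\Delta_k)\bigr).
\end{equation}
For fixed $t$, the inequality $\log x\le2(\sqrt x-1)$ gives
\[
\E\ell_k(t)\le2p\Bigl(\sum_{y=\pm1}\sqrt{f_y(M_k+t)f_y(M_k)}-1\Bigr)=-p\,h_k(t).
\]
Also $f_y\le1$ and $h_k\le2$. Hence, for every outcome and every $t\in\R$,
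\begin{align}
\ell_k(t)+p\,h_k(t)&\le\ell_k(t)-\E\ell_k(t),\label{eq:light}\\
\ell_k(t)+p\,h_k(t)&\le W_k:=\delta_k\log\frac1{f_{Y_k}(M_k)}+2p.\label{eq:heavy}
\end{align}
Note that $W_k\ge0$. Because $Y_k$ takes two values, $\E[1/f_{Y_k}(M_k)]=2$, and so
\begin{equation}\label{eq:bit}
\E e^{W_k}=(1+p)e^{2p}\le e^{3p}.
\end{equation}

\emph{Step 2: fixed weights.}
Fix $(a,b)\in\cA$ and put $w_k=\frac12\sqrt{a_ib_j\,d/n}$, so that
\[
p\sum_kw_k^2=\frac{d}{4d_1d_2}\sum_ia_i\sum_jb_j\le d.
\]
Call $k$ \emph{light} if $w_k\le1$ and \emph{heavy} otherwise. The function
\[
\psi_k(z)=\lambda\,\ell_k\Bigl(2\kappa\sqrt{a_ib_j}\,\sin\bigl(\tfrac\pi2z\bigr)\Bigr)
\]
vanishes at $0$ and is Lipschitz with constant $\delta_k\pi\lambda L\kappa\sqrt{a_ib_j}=\delta_kw_k$. Define
\[
T_{a,b}=\max_{\Z\in\cP}\sum_{k\text{ light}}\bigl(\psi_k(Z_k)-\E\psi_k(Z_k)\bigr)+\sum_{k\text{ heavy}}W_k.
\]
The two terms depend on disjoint sets of positions and are therefore independent. By Lemma~\ref{lem:contract} and~\eqref{eq:bit},
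\begin{equation}\label{eq:mgf}
\E e^{T_{a,b}}\le2^d\prod_{k\text{ light}}\bigl(1+p(\cosh(2w_k)-1)\bigr)\prod_{k\text{ heavy}}e^{3p}
\le2^d\prod_ke^{3pw_k^2}\le2^de^{3d}.
\end{equation}
The middle inequality uses $\cosh(2w)-1\le3w^2$ on $[0,1]$ for the light positions, and $w_k>1$ for the heavy ones.

\emph{Step 3: union bound.}
Apply Lemma~\ref{lem:round} to $\bs\Delta$ with $\tau=2\kappa$, obtaining $(a,b)$ and $\Z$. Multiply~\eqref{eq:basic} by $\lambda\le1$. Using~\eqref{eq:light} at the positions that are light for this $(a,b)$, and~\eqref{eq:heavy} at the others, we get
\[
\lambda nH\le\max_{(a,b)\in\cA}T_{a,b}.
\]
If $H>40L\kappa\sqrt{d/n}$, the left side exceeds $20d/\pi$. By~\eqref{eq:mgf} and Markov's inequality, this has probability at most
\[
4^d\cdot2^de^{3d}\cdot e^{-20d/\pi}\le e^{-d},
\]
since $4+\log8<6.1<20/\pi$.
\end{proof}

\begin{remark}[Relationship to existing theory]
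Comparing the likelihoods of $\Mhat$ and $\M$ and passing through the Hellinger distance follows~\cite{DPBW}. Lemma~\ref{lem:contract} is standard symmetrization and contraction~\cite[Lemma~6.3 and Theorem~4.12]{LT}, followed by the count of sign matrices from~\cite{SS}. Lemma~\ref{lem:round} combines the usual factorization of the nuclear norm with Grothendieck's identity, familiar from hyperplane rounding~\cite{GW}. The sine also appears in Krivine's proof of Grothendieck's inequality~\cite{Krivine}. Here it needs no special treatment, as it becomes part of a Lipschitz function.

The division into light and heavy positions recalls the argument of Kahn and Szemer\'edi~\cite{FKS}, where the heavy part requires a discrepancy estimate. Shamir and Shalev-Shwartz~\cite{ShSh} also treat some entries by boundedness of the loss and the rest by contraction. They divide the entries by sampling frequency and finish with an operator norm bound. What we have not found in earlier work is the union bound over integer weights, combined with~\eqref{eq:bit}, as a replacement for the operator norm.
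\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Take a singular value decomposition $\X=\bs U\bs\Sigma\bs V^\top$ with $\bs\Sigma$ square. Let $\bs u_i$ be the rows of $\tau^{-1/2}(d_1/d_2)^{1/4}\bs U\bs\Sigma^{1/2}$ and $\bs v_j$ the rows of $\tau^{-1/2}(d_2/d_1)^{1/4}\bs V\bs\Sigma^{1/2}$. Then
\[
X_{i,j}=\tau\langle\bs u_i,\bs v_j\rangle,\qquad\sum_i\|\bs u_i\|_2^2\le d_1,\qquad\sum_j\|\bs v_j\|_2^2\le d_2.
\]
Set $a_i=\lfloor\|\bs u_i\|_2^2\rfloor+1$ and $b_j=\lfloor\|\bs v_j\|_2^2\rfloor+1$, so that $(a,b)\in\cA$. Append two coordinates, one used only by the $\bs u_i$ and one only by the $\bs v_j$, to make $\|\bs u_i\|_2^2=a_i$ and $\|\bs v_j\|_2^2=b_j$. This does not change $\langle\bs u_i,\bs v_j\rangle$. Thus $X_{i,j}=\tau\sqrt{a_ib_j}\cos\theta_{i,j}$, where $\theta_{i,j}\in[0,\pi]$ is the angle between $\bs u_i$ and $\bs v_j$.

For a standard Gaussian vector $\bs g$, let $x_i=\sign\langle\bs g,\bs u_i\rangle$ and $y_j=\sign\langle\bs g,\bs v_j\rangle$, and put $\Z=\E\,\bs x\bs y^\top\in\cP$. The projection of $\bs g$ onto a plane containing $\bs u_i$ and $\bs v_j$ has a uniformly distributed direction, so $x_i\ne y_j$ with probability $\theta_{i,j}/\pi$. Hence $Z_{i,j}=1-2\theta_{i,j}/\pi$ and $\sin(\frac\pi2Z_{i,j})=\cos\theta_{i,j}$.
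\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
All maxima over $\Z$ and $\Z'$ are taken in $\cP$. Let $(\widetilde\psi_k)$ be an independent copy of $(\psi_k)$, and let $\eps_k$ be independent uniform signs. By Jensen's inequality and the symmetry of $\psi_k-\widetilde\psi_k$, the left side in the lemma is at most
\[
\E\max_{\Z}\,\exp\sum_k\eps_k\bigl(\psi_k(Z_k)-\widetilde\psi_k(Z_k)\bigr)\le\E\max_{\Z}\,\exp\sum_k2\eps_k\psi_k(Z_k),
\]
where we used $e^{s+t}\le\frac12(e^{2s}+e^{2t})$.

We claim that replacing $\psi_k(Z_k)$ by $c_kZ_k$, one position at a time, never decreases the last expectation. Condition on everything except $\eps_k$, let $G(\Z)$ be the sum of the other terms, and put
\[
A_\pm=\max_{\Z}\bigl(G(\Z)\pm2\psi_k(Z_k)\bigr),\qquad B_\pm=\max_{\Z}\bigl(G(\Z)\pm2c_kZ_k\bigr).
\]
Since $|\psi_k(z)|\le c_k|z|$, we have $\max(A_+,A_-)\le\max(B_+,B_-)$. Moreover,
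\[
A_++A_-\le\max_{\Z,\Z'}\bigl(G(\Z)+G(\Z')+2c_k|Z_k-Z'_k|\bigr)=B_++B_-,
\]
because exchanging $\Z$ and $\Z'$ allows us to drop the absolute value. If two numbers have maximum $m$ and sum $s$, their exponentials add up to $e^m+e^{s-m}$, which increases in $s$ and, for $m\ge s/2$, in $m$. So $e^{A_+}+e^{A_-}\le e^{B_+}+e^{B_-}$, which proves the claim.

After all the replacements the exponent $\sum_k2\eps_kc_kZ_k$ is linear in $\Z$, so it is largest at a vertex of $\cP$. Bound the maximum of the exponential by its sum over the vertices. Each of these at most $2^d$ sign matrices contributes $\prod_k\E\cosh(2c_k)$ in expectation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matrix}}

Take $\gamma=\alpha$ in Theorem~\ref{thm:general} and apply the lower bound below to each entry. Up to its constant, that bound is Lemma~2 of~\cite{DPBW}.

\begin{lemma}\label{lem:scalar}
For real $x,y$ with $|x|,|y|\le\gamma$,
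\[
\frac{(x-y)^2}{5\beta_\gamma}\le d_H^2(f(x),f(y))\le\frac{L_\gamma^2(x-y)^2}{16}.
\]
The upper bound needs no assumption on $\beta_\gamma$.
\end{lemma}

\begin{proof}
Let $\varphi=\arcsin\sqrt f$. Then $d_H(f(x),f(y))$ is the length of a chord of the unit circle whose arc has length $s=|\varphi(x)-\varphi(y)|\le\pi/2$. It therefore equals $2\sin(s/2)$, and its square lies between $8s^2/\pi^2\ge4s^2/5$ and $s^2$. Since $f(1-f)\le1/4$, on $[-\gamma,\gamma]$ we have
\[
\frac1{4\beta_\gamma}\le(\varphi')^2=\frac{(f')^2}{4f(1-f)}\le\frac{L_\gamma^2}{16}.
\]
The mean value theorem gives both bounds.
\end{proof}

\end{document}
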